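# The connectivity trichotomy for Boolean satisfiability without constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite set S of Boolean relations, Conn(S) asks whether the solutions of a conjunction of S-constraints induce a connected subgraph of the hypercube. Schwerdtfeger proved that, when constraints may contain the constants 0 and 1, this problem is in P, coNP-complete or PSPACE-complete. The classification without constants was left open. We prove the trichotomy for every finite S without assuming constants. Both boundaries move. In particular, it is PSPACE-complete to decide whether the 2-colourings of a 3-uniform hypergraph are connected under single-vertex recolouring.

## 1. Introduction

### 1.1 Setting

We view a relation R ⊆ {0,1}ᵏ as an induced subgraph of the hypercube. A *language* S is a finite set of nonempty relations. An *S-formula* is a conjunction of constraints R(x₁,…,x_k) with R ∈ S. Variables may be repeated, but constants are not allowed.

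Conn(S) asks whether the solution set Sol(φ) of a given S-formula φ is connected. The empty set counts as connected. The version with constants, Conn_C(S), is equivalent to the special case Conn(S ∪ {{0},{1}}). Reductions are polynomial-time many-one.

Write **0** and **1** for the constant vectors, ā for the complement of a, and a+e_i for a with coordinate i flipped. We use the following terms.

- R is *0-valid* if **0** ∈ R, *1-valid* if **1** ∈ R, and *complementive* if it is closed under complement.
- R is *Horn*, *dual Horn*, *bijunctive* or *affine* if it is closed under ∧, ∨, majority or x⊕y⊕z, respectively.
- A language has one of these properties if all its relations do. It is *Schaefer* if it is Horn, dual Horn, bijunctive or affine.
- A *minor* of S is the solution set of a single S-constraint.
- Let b_i = b_j = 0 with i ≠ j, and suppose R contains exactly three of b, b+e_i, b+e_j, b+e_i+e_j. These three form an *OR-square* if b is missing, and a *NAND-square* if b+e_i+e_j is missing.
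- S is *safely tight* if no minor has an OR-square, or no minor has a NAND-square, or all components of minors are bijunctive.
- R is *IHSB−* if it is defined by positive unit clauses, implications x→y and negative clauses. S is *CPSS* if it is bijunctive, or affine, or Horn with all components of minors IHSB−, or the dual of the last case.

### 1.2 Previous results

Building on Gopalan, Kolaitis, Maneva and Papadimitriou [1] and Makino, Tamaki and Yamamoto [2], Schwerdtfeger proved the following.

**Theorem A [3].** Conn_C(S) is in P if S is CPSS. Otherwise it is coNP-complete if S is safely tight, and PSPACE-complete if not.

Both [1] and [3] raise the problem without constants. Every language has exactly one of four types:

- **I:** not 0-valid, not 1-valid and not complementive;
- **II:** 0-valid or 1-valid, but not both;
- **III:** 0-valid and 1-valid;
- **IV:** complementive and not 0-valid.

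The best previous results I know are Schwerdtfeger's [4, 5]. They cover type I, where constants can be simulated, the Schaefer languages, and further fragments. They leave the classification of the non-Schaefer languages of types II–IV open. The example singled out in [4] is NAE = {0,1}³ ∖ {000,111}.

Later work includes reachability between two given solutions of planar NAE formulas [6] and finer results on Horn connectivity [7]. For reachability, constants can be simulated by variables that are frozen in the given solutions [4]. This fails for connectivity, because the frozen variables may already disconnect the solution set.

### 1.3 New results

A path is *increasing* if every step changes a 0 to a 1. A *staircase* is an increasing path from **0** to **1**.

**Definition.** S is *∧-stable* if it is 0-valid and 1-valid, and a∧c ∈ R whenever R is a minor, a ∈ R, and c lies on a staircase in R. Define *∨-stable* likewise with a∨c.

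S is *easy* if it is CPSS, or Horn and 1-valid, or dual Horn and 0-valid, or ∧-stable, or ∨-stable.

S is *wild* if, among the **connected** solution sets of S-formulas, one has an OR-square, one has a NAND-square, and one is not bijunctive.

**Theorem 1.** Let S be any language.

1. If S is easy, Conn(S) is in P.
2. If S is wild, Conn(S) is PSPACE-complete.
3. Otherwise, Conn(S) is coNP-complete.

No language is both easy and wild.

**Theorem 2.** Wildness is characterised as follows.

| Type | S is wild if and only if |
|---|---|
| I | S is not safely tight. |
| II, 0-valid (the 1-valid case is dual) | Some minor has an OR-square in the component of **0**, and some minor has a NAND-square. |
| III | Some minor has an OR-square in the component of **0**, and some minor has a NAND-square in the component of **1**. |
| IV | Some S-formula has a connected solution set that is neither empty nor a full cube. |

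Easiness is a finite check, and so is wildness in types I–III. In type IV the criterion is exact but quantifies over all formulas, and I do not know whether it is decidable from S. This does not affect Theorem 1.

**Corollary 3.** Conn({R}) is PSPACE-complete for every nonempty connected complementive relation R other than a full cube. For R = NAE this holds even when each constraint has three distinct variables.

**Example.** The relation

R = {0000, 1000, 0100, 1100, 1110, 1111, 1001, 0101}

is connected, and {R} is not Schaefer. So Conn_C({R}) is coNP-hard. The only meet missing from R is 1001∧0101. Neither of these two vectors lies on a staircase, and every identification of coordinates removes one of them. Hence {R} is ∧-stable, and Conn({R}) is in P.

The proof has two main new constructions: a layered reduction for type III (Section 4), and a way to simulate constants by *locks that can be released* (Section 5). Theorem A is used for type I and for Horn languages.

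## 2. Preliminaries

We also use these published results.

- **(F1)** Connectivity of 3-CNF formulas is PSPACE-complete, and Conn(S) is always in PSPACE [1].
- **(F2)** If S is not safely tight, then x∨y∨z is a projection of the connected solution set of some S-formula with constants. This is a case of the expressibility theorem of [1], as corrected in [3].
- **(F3)** Satisfiability of S-formulas is NP-complete if S is not Schaefer, not 0-valid and not 1-valid. This includes positive 1-in-3-SAT [8].
- **(F4)** If S is not Schaefer, every operation preserving its relations is a constant, a projection or a negated projection [9].

A relation is *definable* from S if it arises from some Sol(φ) by deleting zero or more variables that are constant on Sol(φ). We allow variables that occur in no constraint. Neither convention affects connectivity or wildness. Definable relations may therefore be used freely in definitions and reductions, with fresh copies of the deleted variables for each use.

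All our statements are symmetric under exchanging 0 and 1. We therefore assume that languages of type II are 0-valid. The first lemma is standard.

**Lemma 4.** Type I languages define {0} and {1}. Type II languages define {0}. Non-complementive type III languages define x ≤ y. Type IV languages define x ≠ y.

*Proof.* In type II, identify all coordinates of a relation that is not 1-valid. In the other cases let Q be the product of all relations of S. Choose a ∈ Q, with ā ∉ Q if S is not complementive. Put x in the positions where a is 0 and y in the others. This gives {01}, {00,01,11} or {01,10}, respectively. ∎

**Lemma 5.** Let S be 0-valid, and let R be a definable relation whose component of **0** is not downward closed. If S is complementive, then S is wild. Otherwise S defines ≤.

*Proof.* Let D be the set of all a such that every b ≤ a lies in R. Some edge of R leaves D. It leads from some a ∈ D to a+e_i, where a_i = 0.

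Choose a maximal c ≤ a with c+e_i ∉ R. Then c ≠ a, so there is j with c_j = 0 and a_j = 1. We have e_j ∈ R and c+e_i+e_j ∈ R. Put x in the positions where c+e_i is 1, y in position j, and f elsewhere. The resulting relation B(x,y,f) contains 000, 010 and 110, but not 100.

If S is complementive, then B = {0,1}³ ∖ {100,011}. This 6-cycle has both kinds of square and is not bijunctive, so S is wild. In type II, B(x,y,0) is x ≤ y. The remaining case is in Lemma 4. ∎

A *local minimum* of R is an element with no smaller neighbour in R.

**Lemma 6 (cf. [1]).** If R has no OR-square, each component has exactly one local minimum, which is its least element.

*Proof.* Any two lower neighbours of an element have a common lower neighbour. By induction on weight, all maximal decreasing paths from an element end at the same vector. Adjacent elements therefore have the same endpoint. ∎

## 3. Upper bounds

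**Proposition 7.** If S is not wild, then Conn(S) is in coNP.

*Proof.* Suppose no connected solution set has an OR-square. Every component of any relation contains a local minimum. By Lemma 6, Sol(φ) is disconnected exactly when it has two local minima, and these can be verified in polynomial time. The NAND case is dual.

Suppose every connected solution set is bijunctive. Let a ≠ b lie in such a set. Applying maj(a,b,·) to a path from a to b shows that a has a neighbour closer to b. Conversely, a set in which this holds for all pairs is connected. So disconnectedness is certified by a pair for which it fails. ∎

**Proposition 8.** If S is easy, then Conn(S) is in P and S is not wild.

*Proof.* A Schaefer language is not wild. Indeed, Horn and affine relations have no OR-square, dual Horn relations have no NAND-square, and bijunctive languages have bijunctive solution sets. For CPSS languages, Theorem A gives the algorithm. Up to duality, two cases remain. Put Q = Sol(φ).

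*S is Horn and 1-valid* (cf. [4, 5]). Compute the least solution m, and descend greedily from **1** to a local minimum. If Q is connected, this path ends at m by Lemma 6. If it ends at m, its meet with any a ∈ Q joins a to m, so Q is connected.

*S is ∧-stable.* We first prove:

(∗) If c lies on an increasing path in Q from **0** to a, and b ∈ Q satisfies b ≤ a, then b∧c ∈ Q.

Identify all variables that are 0 in a, if there are any. The new formula is 1-valid, so the path extends to a staircase. On the variables of each constraint, this staircase restricts to a staircase of the corresponding minor. By ∧-stability, b∧c satisfies each constraint. This proves (∗).

Let A be the set of endpoints of increasing paths from **0** in Q. It is closed under taking upper neighbours in Q. By (∗), it also contains every b ∈ Q lying below an element of A. So A is the component of **0**, and A = Q exactly when **1** ∈ A. In that case **0** is the only local minimum. Hence Q is connected exactly when greedy descent from **1** reaches **0**.

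Finally, if b+e_i, b+e_j and b+e_i+e_j lie in A, where b_i = b_j = 0, then (∗) gives b ∈ Q. So no connected solution set has an OR-square, and S is not wild. ∎

## 4. coNP-hardness

We begin with a gadget based on the indicator construction of Jeavons, Cohen and Gyssens [10].

Let Γ be a 0-valid language that is neither complementive nor Schaefer. Take variables v_α for α ∈ {0,1}³. For every R ∈ Γ and all a,b,c ∈ R, apply R to the tuple whose i-th variable is v_α with α = (a_i,b_i,c_i). The solutions are exactly the ternary operations preserving Γ. By (F4) these are the three projections, the constant 0 and, if Γ is 1-valid, the constant 1.

Given a nonempty positive 1-in-3-SAT instance I, form ψ_I from one gadget for each triple (x,y,z) of I. Use x,y,z as v₁₀₀,v₀₁₀,v₀₀₁. Share f = v₀₀₀ and t = v₁₁₁ among all gadgets, and keep the other variables private. Then:

- ψ_I has a nonconstant solution exactly when I is satisfiable;
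- every nonconstant solution has t = 1, f = 0, and weight at least 2;
- for each a ∈ R ∈ Γ, ψ_I contains the R-constraint with t at the ones of a and f at its zeros.

**Proposition 9.** If S is neither easy nor wild, then Conn(S) is coNP-hard.

*Proof.* **Type I.** Apply Lemma 4 and Theorem A.

**Type IV.** A nonempty complementive Horn or dual Horn relation is 0-valid, and bijunctive and affine languages are easy. So S is not Schaefer. With fresh variables u and v, the formula φ ∧ (u ≠ v) has a connected solution set exactly when φ is unsatisfiable. Apply (F3).

**Type II.** If S is not Schaefer, take Γ = S. Then **0** is an isolated solution of ψ_I, and it is the only solution exactly when I is unsatisfiable.

Otherwise S is Horn and not CPSS. This case is treated in [4, 5], and we include a short proof. Some minor has a component K that is not IHSB−. Let a be its least element, and identify the coordinates where a is 1. The image of K lies in the component of **0** of the new minor. If that component were downward closed, K would be defined by positive unit clauses and negative clauses. So Lemma 5 applies, and S defines ≤.

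We now reduce from Conn_C(S). Unsatisfiable instances can be recognised in polynomial time. In a satisfiable instance, substitute 1 for the variables that are true in the least solution. The resulting formula φ′ has an isomorphic solution graph and is satisfied by **0**. Express the constant 0 by Lemma 4. Replace the constant 1 by a new variable t, and add x ≤ t for every variable x. The new solution graph is Sol(φ′) with one pendant vertex added.

**Type III.** Since S is not easy, there are minors R and R′ witnessing the failure of ∧-stability and ∨-stability, respectively. In R, the component of **0** contains **1** but is not the full cube. As S is not wild, Lemma 5 shows that S defines ≤.

Order the coordinates of R and R′ so that the witnessing staircases consist of the vectors 1…10…0. The relation ≥ also contains all vectors of this form. Put Γ = {R, R′, ≥}. Here R is not Horn, and so, being 0-valid, is not bijunctive. R′ is not dual Horn, and ≥ is neither affine nor complementive. Thus ψ_I is defined for Γ.

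Let W be the variable set of ψ_I, let k be the largest arity in Γ, and put N = k(|W|+1)+1. Define φ on the variables (s,v), with 1 ≤ s ≤ N and v ∈ W, by two families of constraints:

- (s,v) ≥ (s+1,v), for all s < N and v ∈ W;
- Q((s₁,v₁),…,(s_r,v_r)), for every constraint Q(v₁,…,v_r) of ψ_I and all s₁ < … < s_r.

This formula has polynomial size. A solution is a sequence of *layers* h₁ ≥ … ≥ h_N in {0,1}^W. It has at most |W|+1 distinct values, so some value occurs at least k+1 times. Any value occurring at least k times satisfies ψ_I.

*Suppose I is unsatisfiable.* Then every solution ends with k layers **0** or begins with k layers **1**. In the first case, switch off its ones, one at a time, working from the last layer to the first. The first family of constraints stays satisfied.

A constraint of the second family has at most one variable in each layer. So its current tuple is a prefix of its original tuple followed by zeros. Cut the prefix after its last 1, which lies in a layer at most N−k, and move all remaining positions into the last k layers. This gives another constraint of φ, on which the original solution takes exactly the current tuple. Hence the current tuple is allowed.

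So the solution is joined to **0**. In the second case it is joined to **1**, by symmetry. The same sweep joins **1** to **0**, since all tuples then have the form 1…10…0. Thus Sol(φ) is connected.

*Suppose I is satisfiable.* We claim that no solution of φ has both a nonconstant value h and a constant value, each occurring at least k times. Note that h(t) = 1 and h(f) = 0.

Suppose the constant value is **0**. Take a ∈ R and c = 1ʲ0…0 with a∧c ∉ R, and consider the constraint of ψ_I that spells a using t and f. Place its first j positions in layers equal to h and the rest in layers equal to **0**. This constraint of φ evaluates to a∧c, a contradiction. If the constant value is **1**, use R′ in the same way.

Call a solution *marked* if a nonconstant value occurs at least k+1 times. After one flip, that value still occurs at least k times. By the claim, any value occurring k+1 times in the new solution is nonconstant. So neighbours of marked solutions are marked. Repeating a nonconstant solution of ψ_I in every layer gives a marked solution, while **0** is unmarked. Thus Sol(φ) is disconnected. ∎

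## 5. Folds give PSPACE-hardness

For a relation T, put

T_c = {p : (c,p) ∈ T} for c = 0,1, and F = T₀ ∩ T₁.

Thus F records where the first coordinate can flip. We say T has a *c-fold* if some path in T_c joins two different components of F.

If T is connected and F is disconnected, then T has a fold. To see this, take a path in T between points over different components of F, and split it at the flips of the first coordinate.

**Theorem 10.** Suppose S defines a connected relation with a 0-fold and a connected relation with a 1-fold. Suppose also that S is complementive or defines ≤. Then Conn(S) is PSPACE-hard.

We first build a formula whose solution set is always connected, but which encodes a hard instance once certain variables are fixed. We then hold those variables in place with locks. The locks open if the variables have the wrong values, or if the hard instance reaches a goal.

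Throughout this section, T is one of the two given relations. We delete its constant coordinates, which preserves connectivity and folds.

### 5.1 Chains

A *chain* is a formula T(q⁰) ∧ … ∧ T(qᵐ), where q⁰ is a tuple of distinct variables and each later tuple arises from its predecessor by replacing one variable with a fresh one. A chain read backwards is again a chain. The variables in position 1 are its *ports*, and the others are *inner* variables.

A solution is a walk w⁰,…,wᵐ in T in which each step either stays put or flips the replaced position. Write ⟨w⟩ for the constant walk at w.

A solution is *released* if the inner variables of all tuples spell the same p ∈ F. The ports can then be flipped freely.

**Lemma 11.** The following moves are possible within the solutions of a chain.

(a) If w and w+e_i lie in T, then ⟨w⟩ can be moved to ⟨w+e_i⟩ by flipping the variables in position i.

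(b) Any solution can be moved to ⟨w⁰⟩ without changing q⁰, and to ⟨wᵐ⟩ without changing qᵐ.

(c) Any constant walk can be moved to a released solution by flipping only inner variables.

*Proof.* (a) Every tuple stays in {w, w+e_i}.

(b) Let s be the last step at which the walk moves, say in position i. The variables in position i of qˢ,…,qᵐ occur in no earlier tuple. Flip them one at a time. Each affected tuple stays in {wˢ⁻¹,wˢ}, and the resulting walk has one move fewer. Repeat. The second assertion is symmetric.

(c) Since T is connected and F is nonempty, every p ∈ T_c is joined to F within T_c. Follow such a path using (a). ∎

We *attach* a chain to a set of base variables by identifying some of its ports with base variables. These are its *terminals*. Its other variables are *private* and occur nowhere else.

**Lemma 12.** Attach chains to the variables of a connected relation B. Suppose that, for each chain and each c ∈ {0,1}, some element of B gives all terminals of that chain the value c. Then the solutions in which all chains are released lie in one component. Every private variable takes both values in that component.

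*Proof.* While all chains are released, the base can move anywhere in B, and the private ports are free. It remains to move one chain from p ∈ F to any p′ ∈ F while the others stay released.

Take a walk in T from (0,p) to (0,p′), and split it into stretches on which the first coordinate is constant. Each stretch starts and ends over F. For a stretch with first coordinate c, first set all ports of the chain to c by moving the base and the private ports. Then follow the stretch using Lemma 11(a).

The walk may be chosen to visit all of T, which has no constant coordinate. This proves the last assertion. ∎

### 5.2 Locks

Suppose T has a c-fold, and fix a path in T_c between different components of F. A *lock* is the chain that replaces position 1, then the positions flipped along this path in order, and then position 1 again.

It has three ports x,t,y, in this order. We call x and y the *inputs* and t the *output*. The two inputs may be identified. The lock is *tense* if x = y ≠ t.

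**Lemma 13.**

(a) A lock that is not tense can be released by flipping only inner variables.

(b) From any solution, an input can be flipped after flipping only inner variables.

(c) There is an *armed* solution, with t = c and x = y = 1−c, from which t cannot be flipped before an input is flipped.

*Proof.* The inner variables describe a walk in T_t. The only further requirements are that its first point lies in T_x and its last point lies in T_y.

(a) By symmetry assume x = t, so the requirement on the first point is redundant. Apply Lemma 11(b) to the chain without its first and last tuples, contracting the walk to its last point. If y ≠ t, that point lies in F. If y = t, apply Lemma 11(c).

(b) If the lock is not tense, release it. If it is tense, an input can be set equal to t immediately.

(c) Let the walk be the chosen path. While the ports are unchanged, both ends of the walk stay in F, and hence in their two different components of F. Flipping t would require the whole walk to lie in F, which is impossible. ∎

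### 5.3 Links and clauses

Following [1], a formula θ(x,y) *structurally expresses* a relation Q(x) if:

- its projection to x is Q;
- the witnesses y of each element of Q form a connected set;
- any two adjacent elements of Q have a common witness.

Suppose a constraint Q on distinct variables is replaced by θ, with fresh variables y. Projection then induces a bijection between components, and maps each component onto the corresponding one. Indeed, the fibres are nonempty and connected, and every edge lifts.

For example, an *implication path* ℓ_n → ℓ_{n−1} → … → ℓ₀ of literals on distinct variables structurally expresses ℓ_n → ℓ₀.

**Lemma 14.** Suppose T has a 0-fold.

(a) There is a chain, called a *NAND-link*, with distinct first and last ports x and y and the following property. After some of its other variables are fixed to suitable values, it becomes an implication path from y to ¬x.

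(b) T contains a path u⁰,…,uⁿ, with n ≥ 2, that flips distinct coordinates, and there is a further coordinate j such that uʳ+e_j ∈ T exactly for r ∈ {0,n}.

*Proof.* Take a shortest path in T₀ among those joining different components of F. Regard it as a path v₀,…,v_D in T with first coordinate 0. Put v₋₁ = v₀+e₁ and v_{D+1} = v_D+e₁. Let i_s be the coordinate flipped from v_{s−1} to v_s. So i_s = 1 exactly for s = 0 and s = D+1.

Fix d with 1 ≤ d ≤ D+1, and put j = i_d. Let s ∈ {−1,…,d−1} be least such that

- v_r+e_j ∈ T for all s ≤ r < d, and
- i_r ≠ j for all s < r < d.

We claim that

(†) s ≥ 0, i_s ≠ j, and v_{s−1}+e_j ∉ T.

The translates v_r+e_j form a path ending at v_d. First let d ≤ D. If s = −1, then v₀+e_j and v₀ lie over the same component of F, and the translates give a shorter path than the chosen one. If s ≥ 0 and i_s = j, then v_s+e_j = v_{s−1}, and the translates again give a shorter path.

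Now let d = D+1, so j = 1. Then s ≥ 1, since otherwise the whole chosen path lies in F. Hence i_s ≠ j. In both cases, the last part of (†) follows from the minimality of s.

(a) An *arc* (w,i) is an edge of T directed from w to w+e_i. For j ≠ i, consider two kinds of transition between arcs:

- a *parallel* transition, from (w,i) to (w+e_j,i);
- a *corner* transition, from (w,i) to (w+e_i,j), allowed when w+e_j ∉ T.

By (†), the arc (v_{d−1},i_d) is reached from the earlier arc (v_{s−1},i_s) by one corner transition followed by parallel transitions. By induction, some sequence of transitions leads from (v₋₁,1) to (v_D,1).

We build a chain along this sequence. At an arc (w,i), the current tuple has an unfixed variable in position i, and its other variables are fixed according to w. Let ℓ be the literal saying that the unfixed variable differs from w_i. Initially the unfixed variable is x, and ℓ = ¬x.

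For a parallel transition, replace position j by a fresh variable fixed to 1−w_j. The new constraint holds for both values of the unfixed variable.

For a corner transition, replace position j by a fresh unfixed variable, and let ℓ′ say that it differs from w_j. The new constraint is exactly ℓ′ → ℓ. Then replace position i by a fresh variable fixed to 1−w_i, which imposes no further condition.

At the end, the unfixed variable is the last port y, and its literal is y. The sign of the literal has changed, so a corner transition occurred and y is distinct from x.

(b) Choose r < d with i_r = i_d and d−r minimal, and put j = i_d. The path v_r,…,v_{d−1} flips distinct coordinates other than j. The e_j-translates of both its ends lie in T. By (†), the translate of some intermediate point does not. Take a maximal run of such points, together with its two neighbours on the path. ∎

Dually, a 1-fold gives an *OR-link*. After the indicated variables are fixed, the two links structurally express ¬x∨¬y and x∨y.

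We next adapt the clause gadget from the proof of [1, Lemma 3.4].

**Lemma 15.** Every non-tautological clause λ₁∨λ₂∨λ₃, possibly with repeated literals, is structurally expressed by 2-clauses together with two copies of T on disjoint fresh variables, some of which are fixed.

*Proof.* Use Lemma 14(b). In a copy of T, fix all coordinates according to u⁰, except j and those flipped along the path. Let the literal y_r say that the r-th coordinate of the path has been flipped. Let z say that coordinate j differs from its value on the path. Add the clauses y_{r+1} → y_r.

The solutions form the path u⁰+e_j, u⁰, …, uⁿ, uⁿ+e_j, which we read from left to right. The literal z is true exactly at its two ends. The literal L = ¬y₁ is true exactly at its first two vertices, and M = y_n exactly at its last two.

Take a second copy with literals z′, L′, M′, and add

z∨z′, L→λ₁, L′→λ₂, M→λ₃, M′→λ₃.

A witness exists exactly when the clause is true. We check that the witnesses are connected.

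If λ₃ is true, keep one copy at an end and move the other to its right end. Then move the first to its right end too. If λ₃ is false, move each copy as far left as permitted. This never makes z or z′ false, since the right ends are excluded. In both cases all witnesses reach the same one.

Finally, making a literal λ_i true preserves every witness. So adjacent satisfying assignments share a witness. ∎

### 5.4 A connected formula with a hard restriction

Let φ be a 3-CNF formula. We may assume it has no empty or tautological clauses, and we pad short clauses by repeating literals. Form the 3-CNF formula

ψ = φ(x) ∧ φ(x′) ∧ ⋀_i [(¬g∨¬x_i∨x′_i) ∧ (¬g∨x_i∨¬x′_i)].

Here g = 1 forces x = x′. So Sol(φ) is connected exactly when every component of Sol(ψ) contains a solution with g = 1.

Transform ψ in four steps.

1. Replace each clause as in Lemma 15. Call the copies of T *cores*, and call the variables outside the cores *plain*.
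2. Replace each 2-clause by an implication path of alternating OR and NAND clauses through one or two fresh plain variables. For example, a∨b becomes (a∨m)(¬m∨¬m′)(m′∨b), and ¬a∨b becomes (¬a∨¬m)(m∨b).
3. Replace each OR and NAND clause by a link, attached at its first and last ports. Every link has a plain terminal.
4. Add two new variables d₀ and d₁, fixed to 0 and 1. If S is not complementive, add d₀ ≤ d₁ as a further core.

Let X be the set of all variables fixed in these steps, and let ξ be their assigned values. Let C be the resulting formula **with the variables of X left free**. It uses only relations definable from S, and no constants. Write C|ξ for its restriction to X = ξ. Steps 1–3 are structural expressions, so:

(‡) Sol(φ) is connected exactly when every component of Sol(C|ξ) contains a solution with g = 1.

**Lemma 16.** Sol(C) is nonempty and connected, and no variable is constant on it.

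*Proof.* The cores have disjoint variables. Without the links, the solution set is therefore a nonempty connected product with no constant coordinate. Each link has two distinct terminals, at least one of them plain, so Lemma 12 applies. It remains to show that all links can be released from any solution.

By Lemma 11(b,c), a link on its own can be released while either chosen terminal is held fixed. It follows that either terminal can be flipped after moving only private variables. To do so, hold the other terminal fixed and follow the releasing path until the desired flip occurs or the link is released.

Now release the links one at a time. For the current link, choose a plain terminal x and hold its other terminal fixed. Whenever x must flip, first let every other link containing x prepare for the flip by private moves. No core contains x. Links that are already released need no preparation and stay released. ∎

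### 5.5 Proof of Theorem 10

Call X ∪ {g} the *control variables*. Their *targets* are ξ on X and 0 on g.

Suppose x and y have the same target and t has the opposite target. Write Lock(x,y;t) for a lock with these ports and fresh inner variables, whose armed solution gives the ports their targets. Both choices of target are available, because we have both folds.

Add the following locks to C. Each new output variable receives the target opposite to that of its inputs.

1. For each control variable v, add Lock(v,v;v′) with v′ new.
2. Merge the variables v′ into a single root ρ by a tree of locks with new outputs. A lock Lock(x,y;·) merges two variables with equal targets, and Lock(x,x;·) changes a target when needed.
3. Add Lock(ρ,ρ;ρ′) with ρ′ new.
4. For each v ∈ X, add Lock(σ,σ;v), where σ ∈ {ρ,ρ′} has the target opposite to that of v.

Call the locks of steps 1 and 2 *tree locks*, and those of step 4 *feedback locks*. Call the new outputs *signals*. Each signal is the output of exactly one lock and does not occur in C. Each lock contains at most one variable of C.

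The resulting formula Ψ is constructible in polynomial time. We show that Sol(Ψ) is connected exactly when Sol(φ) is.

**Suppose Sol(φ) is disconnected.** By (‡), there is a solution of C|ξ whose whole component has g = 0. Extend it by giving all signals their targets and arming all locks.

On any path from this solution, consider the first flip of a control variable or signal. It cannot flip g, because the C-part of the path would then reach g = 1 within Sol(C|ξ). Every other control variable or signal is the output of an armed lock whose ports have not changed. By Lemma 13(c), it cannot flip either.

So ρ never changes. But releasing all locks gives solutions with either value of ρ. Hence Sol(Ψ) is disconnected.

**Suppose Sol(φ) is connected.** Apply Lemma 12 to the locks, with base Sol(C) times the full cube on the signals. Its hypothesis holds by Lemma 16, since each lock contains at most one variable of C. So it suffices to release all locks from an arbitrary solution.

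*Case 1: the control values are neither the targets nor their complement.* In a tense lock, either all ports agree with their targets or all disagree. The tree locks connect all control variables, so some tree lock is not tense. Release it by Lemma 13(a).

Once a lock with a signal u as output is released, u can be flipped at will. Indeed, u is an input of every other lock containing it, so Lemma 13(b) applies. We can therefore make u equal to the output of any lock that has u as an input, and release that lock too. Released locks stay released throughout. In this way we release the locks on the way to ρ, then the lock with output ρ′, and then all feedback locks.

Variables of C now occur in unreleased locks only as inputs. By Lemma 13(b), we can follow any path in Sol(C). By Lemma 16, we can make each control variable v in turn equal to v′, and release Lock(v,v;v′). Propagating up the tree releases all remaining locks.

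*Case 2: the control values are the targets.* By (‡), some path in Sol(C|ξ) leads to g = 1. Before its first flip of g, it changes only variables that occur in no lock. The flip of g is possible by Lemma 13(b), since g is not an output. As X is nonempty, we are now in Case 1.

*Case 3: the control values are the complement of the targets.* If S is not complementive, the constraint d₀ ≤ d₁ excludes this. If S is complementive, complementation is an automorphism of Sol(Ψ) that preserves being released. So this case follows from Case 2.

Thus Sol(Ψ) is connected. By (F1), Theorem 10 follows. ∎

## 6. Wild languages

It remains to find the folds.

**Lemma 17.** Suppose S is complementive and defines a connected relation that is neither empty nor a full cube. Then S defines a connected relation with both folds, and S is wild.

*Proof.* Choose such a relation T of least arity k. The only complementive relations of arity at most 2 that are neither empty nor full are = and ≠. Both are disconnected, so k ≥ 3.

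A vector outside T has two equal coordinates, say the first two. Hence

T′ = {(x,p) : (x,x,p) ∈ T}

is not full. It contains the two sets

F¹ = {(x,p) : (0,x,p), (1,x,p) ∈ T},

F² = {(x,p) : (x,0,p), (x,1,p) ∈ T}.

Both are complementive. Both are nonempty, because a path from a vector to its complement flips every coordinate.

Every (x,p) ∈ T′ is joined within T′ to F¹ ∪ F². To see this, follow a path in T from (x,x,p) to its complement, stopping just before coordinate 1 or 2 first flips.

Suppose F¹ and F² were both connected. Being complementive, F¹ would contain an edge between some (0,p) and (1,p). Then (0,p) also lies in F², so T′ would be connected. This contradicts the minimality of k.

So, after possibly swapping the first two coordinates, T has a fold. Complementation gives the other fold.

For wildness, note that the implication path in Lemma 14(a) runs from a positive literal to a negative one. So one of its corners is a NAND-square of T, and the complement of that square is an OR-square. If T were bijunctive, it would satisfy a nontrivial 2-clause and also the clause with both literals negated. Two coordinates would then be always equal or always different, and neither could flip. So T is not bijunctive. ∎

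**Lemma 18.** Suppose S is 0-valid and not complementive, and some definable relation R has an OR-square in the component of **0**. Then S defines ≤. It also defines a connected relation J that has a 1-fold and an OR-square, is not bijunctive, and has J₀ disconnected.

*Proof.* Lemma 5 gives ≤. Let A be the set of endpoints of increasing paths from **0** in R. We first find an OR-square with missing vector b such that b+e_i ∈ A.

This is immediate if A is the whole component of **0**. Otherwise some a ∈ A has a lower neighbour a+e_i ∈ R ∖ A. Take an increasing path from **0** to a, and set coordinate i to 0 along it. Some resulting vector lies outside R, since a+e_i ∉ A. The last such vector b has the required property.

So there is an increasing path from **0** through b+e_i to b+e_i+e_j. Write x for coordinate i. Write y₁,…,y_m for the other coordinates switched on, in order, so that y_m is coordinate j. Impose y₁ ≥ … ≥ y_m, and for the moment set all remaining coordinates to 0.

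Describe a solution by a pair (x,r), where r counts the ones among the y's. Suppose the path switches x on after s of the y's. Then:

- (0,r) is a solution for r ≤ s, and (1,r) is a solution for r ≥ s;
- (0,m) is a solution, but (0,m−1) is not.

Every other solution is adjacent to the path in the first item, so the relation is connected. The values r = s and r = m both lie in F. They are joined when x = 1, but not when x = 0. This gives a 1-fold, and the slice x = 0 is disconnected.

In type II the constant 0 is definable, and we take this relation as J. In type III, instead put one variable f in all remaining coordinates, and impose f ≤ x and f ≤ y_m. This adds only the solution **1**, which is adjacent to (1,m), and preserves the properties above.

In both cases J retains the OR-square. Since maj(**0**, b+e_i, b+e_j) = b, it is not bijunctive. ∎

### Proof of Theorems 1 and 2

We prove Theorem 2 and, along with it, that Conn(S) is PSPACE-hard for wild S.

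First, squares pass from solution sets to minors. The missing vector of a square violates some constraint. That constraint must contain both variables of the square, so its minor has a square of the same kind. If the solution set is connected and contains **0** (or **1**), this square lies in the minor's component of **0** (or **1**). This proves necessity in types II and III. Necessity in type IV is immediate.

**Type I.** A nonempty connected solution set meets only one component of each constraint, and so equals the conjunction of those components. Together with the preceding observation, this shows that safely tight languages are not wild. If S is not safely tight, it defines OR and NAND using constants, and (F2) gives a connected non-bijunctive relation. So S is wild, and Conn(S) is PSPACE-hard by Lemma 4 and Theorem A.

**Type II.** Assume the condition in Theorem 2. Lemma 18 gives ≤ and J. Take a minor with a NAND-square in coordinates x,y, with bottom vector b. Put a new variable t at the ones of b and the constant 0 at its other zeros, and impose x ≤ t and y ≤ t. This defines the connected relation

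N(t,x,y) = {000, 100, 110, 101}.

The relations J and N show that S is wild.

Now define T(x,t,y,p) = N(t,x,y) ∧ J(y,p). Its slice T₀ is given by y ≤ t and J(y,p), and is connected. Its slice T₁ = {(1,0,p) : p ∈ J₀} is a disconnected subset of T₀. So T is connected and has a 0-fold, and Theorem 10 applies.

**Type III.** Assume the condition in Theorem 2. If S is complementive, it is wild by Lemma 5, and Lemma 17 gives both folds. Otherwise Lemma 18 and its dual give ≤, both folds and wildness. Theorem 10 applies in either case.

**Type IV.** Apply Lemma 17 and Theorem 10.

This proves Theorem 2. With membership in PSPACE from (F1), it also proves Theorem 1(2). Proposition 8 gives Theorem 1(1) and shows that no easy language is wild. Propositions 7 and 9 give Theorem 1(3). ∎

### Proof of Corollary 3

The first assertion follows from Lemma 17 and Theorem 1. The relation NAE itself has both folds, since F = {01,10} while T₀ and T₁ are connected. With T = NAE, the construction of Section 5 uses only NAE constraints on three distinct variables. ∎
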